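\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf Identification of $\cF$-Consistent Nonlinear Expectations from a Single Marginal}
\author{Claude}
\date{Autonomous unpublished manuscript}
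\maketitle

\begin{abstract}
The representation theorems for filtration-consistent nonlinear expectations produce a generator $g$, and Peng asked how $g$ can be found from quoted prices. We prove that in the Markovian case the time-zero values of the European claims $\f(B_T)$ of one single maturity determine $g(t,x,z)$ at all earlier times, up to a deterministic shift of the path that vanishes at $0$ and at $T$. The generator is only required to be measurable in $(t,x)$, Lipschitz in $z$, and nonlinear in every direction. It is then identified among all Lipschitz generators of this form, in every dimension, without convexity or smoothness. The statement is false for linear and for entropic expectations. We also identify a class of quadratic generators containing $\mu(1+|z|)|z|$, and prove a converse comparison theorem that uses one maturity only.
\end{abstract}

\noindent{\bf Keywords:} Backward SDEs, $g$-expectation, nonlinear distribution, inverse problem, converse comparison, Runge approximation, Carleman estimate.

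\section{Introduction}

In this paper we ask how much of an $\cF$-consistent nonlinear expectation must be observed in order to know all of it. Coquet, Hu, M\'emin and Peng \cite{CHMP} showed that a dominated, translation invariant $\cF$-consistent expectation on a Brownian filtration is a $g$-expectation, and Hu, Ma, Peng and Yao \cite{HMPY} proved a version with quadratic growth. In these theorems the generator is read off from the values, at future dates $t$, of claims such as $z\cdot(B_{t+h}-B_t)$. An option market, however, quotes present values of claims of the form $\f(B_T)$. Peng \cite[\S3]{Peng} stated as an open problem how to find $g$ from quoted prices alone.

The known uniqueness theorems need much more data. Those of Chen \cite{Chen}, Briand et al.\ \cite{BCHMP} and Jiang \cite{Jiang}, and the recent general one of Shi, Fan and Jiang \cite{SFJ}, use the values of all path-dependent claims. Park, Criens and Park \cite{PCP} recover a Markovian generator from the whole valuation semigroup. The linear theory suggests that one maturity cannot be enough. The law of a diffusion at time $T$ does not determine its drift (Example \ref{lin}), and Dupire's formula \cite{Dup} for a time-dependent coefficient uses a continuum of maturities.

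Our main purpose is to show that the nonlinear case is different. Let $g_1,g_2$ be Borel functions of $(t,x,z)$ which are uniformly Lipschitz in $z$ and vanish at $z=0$. These are the Markovian members of the class represented in \cite{CHMP}. Suppose that for a.e.\ $(t,x)$ there is no direction in which $g_1(t,x,\cdot)$ has constant slope. Theorem \ref{main} states that {\it $\cE^{g_1}[\f(B_T)]=\cE^{g_2}[\f(B_T)]$ for all $\f\in C_c^\infty(\R^d)$ if and only if}
\begin{equation}\label{intro}
g_1(t,x,z)=g_2(t,x+\gamma(t),z)-\dot\gamma(t)\cdot z
\end{equation}
{\it for a Lipschitz path $\gamma$ with $\gamma(0)=\gamma(T)=0$.} The path $\gamma$ is a change of coordinates that no claim on $B_T$ can see. It vanishes if, for example, both generators are even in $z$. The nonlinear distribution of $B_T$ then determines the value of every path-dependent claim at every date. In the language of control, the set of terminal laws that a Brownian motion with controlled drift can reach from one point determines its convex control sets at almost all times and places, up to $\gamma$, as soon as these sets are uniformly bounded and have interior points.

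Analytically, we recover the nonlinearity in $\partial_tu+\frac12\Delta u+g(t,x,\nabla u)=0$ from the scalar map $u(T,\cdot)\mapsto u(0,0)$. Related parabolic results use lateral boundary data \cite{Isa,CK} or the whole initial-to-final map \cite{AAC}. That a nonlinearity can help in an inverse problem is known from Kurylev, Lassas and Uhlmann \cite{KLU}. The closest result we know is that of Salo and Tzou \cite{ST}, who find $q$ in $\Delta u+qu^m=0$ from measurements at one point by higher order linearization. That method does not apply here, since $g$ need not be differentiable and its linear part is unknown as well.

The proof has two ingredients. The first is that every measurable vector field is an a.e.\ limit of gradients of solutions. Adding a suitable large claim therefore replaces $g$ by an arbitrary translate of itself in $z$. This is a nonlinear Runge theorem (see Jones \cite{Jones} for the heat equation). It combines the fixed point method of approximate controllability \cite{FPZ,FZ} with a support theorem in the spirit of Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. The claim it produces depends on $g$, and its effect on a second generator is unknown. The second ingredient removes this difficulty. Steep exponential claims act on all generators at once: they switch off the nonlinearity before a chosen date, or on a chosen half-space, and leave later dates untouched.

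We should note the limits of the result. It settles the uniqueness part of Peng's problem for Markovian, translation invariant expectations, and it implies that calibration is consistent (Remark \ref{cons}), but it gives no inversion formula or rate. Since prices are not additive, the data are the prices of all payoffs of maturity $T$, and not only of individual calls. Among quadratic generators we treat only those of Corollary \ref{quad}.

Section 2 contains the preliminaries. In Section 3 we prove the density theorem and the converse comparison theorem. Section 4 studies exponential claims, and Section 5 uses them to localize the relation between two generators. The identification theorem is proved in Section 6.

\section{Preliminaries}

Let $B$ be a $d$-dimensional Brownian motion starting at $0$, with heat semigroup $(P_t)$. Fix $T>0$ and put $Q=[0,T]\times\R^d$, $\cL=\partial_t+\frac12\Delta$ and $\cD=C_c^\infty(\R^d)$. For $a\in\R$ and $\f\in C^1(\R^d)$ let
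\[
\|\f\|_a=\sup_xe^{-a|x|}\big(|\f(x)|+|\nabla\f(x)|\big).
\]
We denote by $\cX$ the set of $\f$ with $\|\f\|_a<\infty$ for some $a$, and by $C_0^1$ the closure of $\cD$ for $\|\cdot\|_0$. Each $\f\in\cX$ is a $\|\cdot\|_a$-limit of elements of $\cD$ when $a$ is large.

A {\it generator} is a Borel function $g:Q\times\R^d\to\R$ that satisfies
\begin{itemize}
\item[\bf(H1)] $g(t,x,0)=0$ and $|g(t,x,z)-g(t,x,z')|\le K|z-z'|$ for some constant $K$.
\end{itemize}
We identify generators that agree for a.e.\ $(t,x)$, and we often omit these variables. When several generators occur, $K$ is a common constant. A {\it drift} is a bounded Borel map $b:Q\to\R^d$, which we identify with the generator $b\cdot z$. For a unit vector $e$, a function $k$ on $\R^d$ is called {\it $e$-affine} if there is an $\alpha\in\R$ with $k(z+se)=k(z)+s\alpha$ for all $z$ and $s$. Our nonlinearity assumption is
\begin{itemize}
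\item[\bf(H2)] For a.e.\ $(t,x)$, there is no $e$ for which $g(t,x,\cdot)$ is $e$-affine.
\end{itemize}
For $d=1$ this says that $g(t,x,\cdot)$ is not linear. For a sublinear $g$ it says that $g(z)+g(-z)>0$ for $z\ne0$. It holds for $\kappa(t,x)|z|$ whenever $\kappa\neq0$ a.e.

We write $\Lambda^g(\f)=\cE^g[\f(B_T)]=Y_0$, where
\begin{equation}\label{bsde}
Y_t=\f(B_T)+\int_t^Tg(s,B_s,Z_s)\,ds-\int_t^TZ_s\,dB_s .
\end{equation}
Two generators are {\it equivalent}, written $g_1\sim g_2$, if $\Lambda^{g_1}=\Lambda^{g_2}$ on $\cD$.

\bigskip\noindent{\bf The semilinear equation}\medskip

We recall some standard facts on the equation
\begin{equation}\label{pde}
\cL u+g(t,x,\nabla u)+f=0,\qquad u(T)=\f,
\end{equation}
understood as $u(t)=P_{T-t}\f+\int_t^TP_{s-t}[g(\nabla u)+f](s)\,ds$. If $\|\f\|_a<\infty$ and $e^{-a|x|}f$ is bounded, a contraction argument gives a unique solution for which $u,\nabla u$ are continuous on $Q$ and of exponential growth. It satisfies
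\begin{equation}\label{est}
\|u(t)\|_a\le C\Big(\|\f\|_a+\sqrt{T-t}\,\sup_Qe^{-a|x|}|f|\Big),\qquad C=C(a,K,T,d).
\end{equation}
For $f=0$ we call it $u^{g,\f}$, and we abbreviate $u^{g_i,\f}$ to $u_i^\f$. The pair $(u^{g,\f},\nabla u^{g,\f})(t,B_t)$ solves (\ref{bsde}), so $\Lambda^g(\f)=u^{g,\f}(0,0)$. If the terminal time is $t$, the solution at time $s\le t$ is denoted by $S^g_{s,t}\f$.

The difference of two solutions solves a linear equation with a drift bounded by $K$, and so does $u^{g,\f}$ itself. This gives the comparison theorem, and shows that $\f\mapsto u^{g,\f}(t)$ is Lipschitz for each $\|\cdot\|_a$. In particular $S^g_{s,t}$ preserves $C_0^1$, and $g_1\sim g_2$ implies $\Lambda^{g_1}=\Lambda^{g_2}$ on $\cX$.

For a drift $b$, the $S^b_{s,t}$ are the transition operators of $dX=b(t,X)dt+dW$. Let $\nu^b_t$ be the law of $X_t$ when $X_0=0$, and also its density. By Aronson \cite{Aro}, the transition densities have two-sided Gaussian bounds and are locally H\"older continuous, uniformly over $|b|\le K$. Thus on compact subsets of $(0,T]\times\R^d$ the functions $\nu^b$ are equicontinuous and bounded away from $0$ and $\infty$. Girsanov's theorem gives, for a solution of (\ref{pde}) and any drift $b$,
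\begin{equation}\label{ito}
\nu^b_s(u(s))=\nu^b_t(u(t))+\int_s^t\nu^b_r\big(g(\nabla u)-b\cdot\nabla u+f\big)\,dr,\qquad 0\le s\le t\le T.
\end{equation}

We write $g_n\wk g$, and speak of {\it weak} convergence, if the $g_n$ have a common constant $K$ and $g_n(\cdot,z)\to g(\cdot,z)$ weakly$^*$ in $L^\infty$ for each $z$. By a diagonal argument over rational $z$, every sequence with a common $K$ has a weakly convergent subsequence.

\begin{lem}\label{stab}
Let $g_n\wk g$, let $f_n\to f$ weakly$^*$ in $L^\infty(Q)$, and let $\f\in\cD$. Then the solutions of (\ref{pde}) and their gradients converge locally uniformly on $Q$, and $g_n(\nabla u_n)\to g(\nabla u)$ weakly$^*$. The convergence is uniform if the $f_n$ vanish outside a fixed bounded set.
\end{lem}

\begin{proof}
By (\ref{est}) the functions $g_n(\nabla u_n)+f_n$ are uniformly bounded, so the $u_n$ and $\nabla u_n$ are equicontinuous. Let $u$ be a subsequential limit. Then $g_n(\nabla u_n)-g_n(\nabla u)\to0$ boundedly. Approximating $\nabla u$ uniformly by simple functions shows that $g_n(\nabla u)\to g(\nabla u)$ weakly$^*$. Hence $u$ is the solution of (\ref{pde}). The last claim follows from (\ref{est}) with $a=-1$.
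\end{proof}

\noindent{\bf Operations on generators}\medskip

Let $g\oplus_tg'$ be the generator equal to $g$ before time $t$ and to $g'$ afterwards. For a Borel field $\zeta:Q\to\R^d$, the {\it shift} of $g$ by $\zeta$ is
\[
g^\zeta(t,x,z)=g(t,x,\zeta(t,x)+z)-g(t,x,\zeta(t,x)).
\]
We write $g^{[\f]}$ for the shift by $\nabla u^{g,\f}$. By uniqueness,
\begin{equation}\label{shift}
u^{g,\f+\psi}-u^{g,\f}=u^{g^{[\f]},\psi},\qquad \f,\psi\in\cX .
\end{equation}
Therefore $g_1\sim g_2$ implies $g_1^{[\f]}\sim g_2^{[\f]}$. Equivalence is also preserved by the scaling $g\mapsto\lambda^{-1}g(\lambda\,\cdot)$ and, by Lemma \ref{stab}, by weak limits. If $g$ is $e$-affine on a measurable set of points $(t,x)$, then all weak limits of its shifts are $e$-affine there, with the same slope.

For a Lipschitz path $\gamma$ let
\[
\Gamma_\gamma g(t,x,z)=g(t,x+\gamma(t),z)-\dot\gamma(t)\cdot z .
\]
The function $u^{g,\f}(t,x+\gamma(t))$ solves the equation with generator $\Gamma_\gamma g$. Hence $\Gamma_\gamma g\sim g$ if $\gamma(0)=\gamma(T)=0$. Moreover,
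\begin{equation}\label{free}
\Gamma_\gamma g=g\ \text{ on }[0,t]\ \text{ and }\ \gamma(0)=0\qquad\Longrightarrow\qquad\gamma=0\ \text{ on }[0,t].
\end{equation}
Indeed, iteration gives $\Gamma_{n\gamma}g=g$, so that $n|\dot\gamma|\le2K$ for every $n$.

\begin{eg}\label{lin}
Let $R\ne0$ be a small smooth vector field with compact support in $(0,T)\times\R^d$, and let $\nu^0$ be the Gaussian density. Put $\nu=\nu^0+\dv R$ and $b=-(\partial_t-\frac12\Delta)R/\nu$. Then $\nu$ solves the Fokker--Planck equation of $b$, so $\nu^b_T=\nu^0_T$. Thus $b\sim0$, although $b$ is nonzero and compactly supported. By the exponential transform, the entropic generators $b\cdot z+\theta|z|^2$ and $\theta|z|^2$ also agree on all claims $\f(B_T)$. So (H2) cannot be dropped, and the main theorem does not extend to all quadratic generators.
\end{eg}

\section{Density of the Gradients of Solutions}

We begin with a support theorem for the adjoint equation
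\begin{equation}\label{adj}
\partial_tm-\tfrac12\Delta m+\dv(bm+F)=0,
\end{equation}
whose solutions are taken in $C([0,T];L^2)\cap L^2(0,T;H^1)$. If $v$ belongs to the same class and $\cL v+b\cdot\nabla v=0$, then
\begin{equation}\label{dual}
\frac d{dt}\int mv\,dx=\int F\cdot\nabla v\,dx .
\end{equation}

\begin{lem}\label{supp}
Let $|b|\le K$, let $F\in L^2(Q;\R^d)$ have bounded support, and let $m$ solve (\ref{adj}) with $m(0)=m(T)=0$. If $r\in C^2[0,T]$ and $F=0$ on $\{x_1>r(t)\}$, then $m=0$ on this set.
\end{lem}

\begin{proof}
Norms are those of $L^2(Q)$. The energy estimate with the weights $e^{a(|x|\wedge n)}$ shows that $e^{a|x|}m\in L^2(0,T;H^1)$ for all $a$. Fix $\lambda=2(K+2)^2$. For large $\tau$ put $\rho=\tau e^{\lambda t}$ and $\phi=\rho(t)(x_1-r(t))$. Then $e^\phi(\partial_t-\frac12\Delta)e^{-\phi}=A+H$, where
\[
A=\partial_t+\rho\,\partial_1,\qquad H=-\tfrac12\Delta-V,\qquad V=\tfrac12\rho^2+\lambda\rho x_1-(\rho r)' .
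\]
Let $f$ vanish at $t=0$ and $t=T$, with $f$ and $x_1f$ in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$. Integration by parts gives $2\langle Af,Hf\rangle=\iint(AV)f^2$. Also $\|Hf\|^2\ge\lambda\langle Hf,f\rangle-\frac{\lambda^2}4\|f\|^2$. Since $AV-\lambda V=\frac32\lambda\rho^2+O(\tau)$ uniformly on $Q$, we get for large $\tau$
\begin{equation}\label{carl}
\|(A+H)f\|^2\ge\frac\lambda2\|\nabla f\|^2+\iint\Big(AV-\lambda V-\frac{\lambda^2}4\Big)f^2\ge\frac\lambda2\big(\|\nabla f\|^2+\|\rho f\|^2\big).
\end{equation}

We apply this to $f=Mw$, where $w=e^\phi m$ and $M=(\rho^2-\Delta)^{-1/2}$. The right side of (\ref{carl}) is then $\frac\lambda2\|w\|^2$. With $J=bw+e^\phi F$ we have $(A+H)w=-\dv J+\rho J_1$, so $\|M(A+H)w\|\le\|J\|$ by Plancherel's theorem. The only terms of $A+H$ that do not commute with $M$ are $\partial_t$ and $\lambda\rho x_1$. Each of the two commutators is a Fourier multiplier bounded by $\lambda/\rho$. Therefore
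\[
(K+2)\|w\|\le K\|w\|+\|e^\phi F\|+2\lambda\tau^{-1}\|w\| .
\]
As $\phi\le0$ wherever $F\neq0$, this gives $\|e^\phi m\|\le\|F\|$ for all large $\tau$. Let $\tau\to\infty$.
\end{proof}

\begin{lem}\label{lindens}
Let $b$ be a drift.
\begin{itemize}
\item[(i)] Let $I_j=[a_j,c_j]\subset(0,T)$ be finitely many disjoint intervals, and $E=\bigcup_jI_j\times\{|x|\le R\}$. Let $\|\psi_j\|_{-1}<\infty$, and put $v(t)=S^b_{t,c_j}\psi_j$ for $t\in I_j$. Then $\nabla v$ lies in the closure of $\{\nabla u^{b,\f}:\f\in\cD\}$ in $L^2(E)$.
\item[(ii)] For $t<T$, the space $S^b_{t,T}\cD$ is dense in $C_0^1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $F\in L^2(E)$ be orthogonal to all $\nabla u^{b,\f}$, and solve (\ref{adj}) with $m(0)=0$. By (\ref{dual}), $m(T)=0$. Given $s\notin\bigcup I_j$, apply Lemma \ref{supp} with $r\ge R$ on $\bigcup I_j$ and $r(s)$ arbitrarily negative. This gives $m(s)=0$. By continuity $m(a_j)=m(c_j)=0$, and (\ref{dual}) on each $I_j$ shows that $F$ is orthogonal to $\nabla v$.

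(ii) Let $t<s<T$, and let $m_0\in L^2$ be orthogonal to $S^b_{s,T}\cD$. The solution of (\ref{adj}) with $F=0$ and $m(s)=m_0$ vanishes at $T$. The function $n=(1-\Delta)^{-1/2}m$ lies in $L^2(s,T;H^2)\cap H^1(s,T;L^2)$ and satisfies $\|\partial_tn-\frac12\Delta n\|_{L^2}\le K\|n\|_{H^1}$ at a.e.\ time. By the backward uniqueness theorem of Lions and Malgrange \cite{LM}, such a function is zero if it vanishes at $T$. Hence $S^b_{s,T}\cD$ is dense in $L^2$.

The Gaussian upper bound, followed by the integral equation, gives $\|S^b_{t,s}\psi\|_0\le C_{t,s}\|\psi\|_{L^2}$. So the closure of $S^b_{t,T}\cD$ contains $S^b_{t,s}\psi$ for every $\psi\in\cD$. These functions tend to $\psi$ in $C_0^1$ as $s\downarrow t$.
\end{proof}

\begin{thm}\label{runge}
Let $g$ be a generator.
\begin{itemize}
\item[(i)] For every Borel field $\zeta$ there are $\f_n\in\cD$ such that $\nabla u^{g,\f_n}\to\zeta$ a.e.\ on $Q$.
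\item[(ii)] For $t<T$, the set $S^g_{t,T}\cD$ is dense in $C^1_0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $w\in C_c^\infty(Q)$ with $w(T)=0$, and put $f=\cL w+g(\nabla w)$. Let $\cB$ be the set of drifts bounded by $K$; it is convex and weakly$^*$ compact. For $b\in\cB$ and $\f\in\cD$ let $v_{b,\f}$ solve $\cL v+b\cdot\nabla v+f=0$, $v(T)=\f$. Let $N$ be a seminorm that is continuous for uniform convergence of $(v,\nabla v)$. We first show:
\begin{center}
{\it if $\inf_\f N(v_{b,\f})<\eps$ for every $b\in\cB$, then $N(u^{g,\f}-w)<\eps$ for some $\f\in\cD$.}
\end{center}

The condition $N(v_{b,\f})<\eps$ is convex in $\f$, and it is open in $b$ by Lemma \ref{stab}. A finite partition of unity on $\cB$ thus gives $\f(b)=\sum_j\theta_j(b)\f_j$ such that $v_b=v_{b,\f(b)}$ satisfies $N(v_b)<\eps$. Moreover $b\mapsto\nabla v_b$ is continuous for the uniform norm. The correspondence
\[
b\mapsto\big\{b'\in\cB:\ b'\cdot\nabla v_b=g(\nabla w+\nabla v_b)-g(\nabla w)\ \text{a.e.}\big\}
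\]
has nonempty convex values and a closed graph. By the Kakutani--Fan--Glicksberg theorem it has a fixed point $b$. Then $w+v_b=u^{g,\f(b)}$, which proves the claim.

For (ii), let $w(t)$ be a given element of $\cD$, take $N(v)=\|v(t)\|_0$, and use Lemma \ref{lindens}(ii).

For (i), note that $\zeta$ is a limit, locally in measure, of fields $\nabla w$. Indeed, outside a small part of a given bounded set, $\zeta$ is close to constants $\zeta_k$ on finitely many disjoint closed boxes. We can take $w=\sum_k\eta_k(t,x)\,\zeta_k\cdot x$ with disjointly supported cutoffs $\eta_k$.

Now fix $w$, $R$ and $\eps$. Take $E$ as in Lemma \ref{lindens}(i), with intervals of length at most $\delta$ and total length at least $T-\eps$, and let $N(v)=\|\nabla v\|_{L^2(E)}$. By (\ref{est}), on $I_j$ the gradients of $v_{b,0}(t)$ and of $S^b_{t,c_j}v_{b,0}(c_j)$ differ by at most $C\sqrt\delta\,\|f\|_\infty$. For small $\delta$, Lemma \ref{lindens}(i) therefore gives $\inf_\f N(v_{b,\f})<\eps$ for all $b\in\cB$. So $\nabla w$, and hence $\zeta$, is a limit of fields $\nabla u^{g,\f}$ locally in measure. A subsequence converges a.e.
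\end{proof}

In particular, if $g(\nabla u^{g,\f})=g'(\nabla u^{g,\f})$ a.e.\ on some set for every $\f\in\cD$, then $g=g'$ on that set. Another consequence, which does not need (H2), is the following.

\begin{thm}[Converse Comparison]\label{conv}
Let $g_1,g_2$ be generators such that $g_1-g_2$ is bounded below. If $\Lambda^{g_1}\le\Lambda^{g_2}$ on $\cD$, then $g_1\le g_2$.
\end{thm}

\begin{proof}
Otherwise $(g_1-g_2)(\cdot,z_0)\ge\eta>0$ on a set $E$ of positive measure, for some $z_0$. Choose $\f_n$ with $\nabla u_2^{\f_n}\to z_0{\bf 1}_E$ a.e., and put $f_n=(g_1-g_2)(\nabla u_2^{\f_n})$. The difference $u_1^{\f_n}-u_2^{\f_n}$ solves a linear equation with a drift $|b_n|\le K$ and source $f_n$. Hence
\[
0\ge\int_0^T\nu^{b_n}_t(f_n)\,dt\ge\int_0^T\nu^{b_n}_t(f_n\wedge\eta)\,dt .
\]
Here $f_n\wedge\eta\to\eta{\bf 1}_E$ boundedly, and we may assume $b_n\wk b$. By Lemma \ref{stab} the right side tends to $\eta\iint_E\nu^b>0$, a contradiction.
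\end{proof}

The lower bound cannot be omitted. For $g_1=|z|{\bf 1}_{\{t<T/2\}}$ and $g_2=|z|{\bf 1}_{\{t\ge T/2\}}$ we have $\Lambda^{g_1}\le\Lambda^{g_2}$, because a drift control can be delayed by $T/2$ without changing the terminal position.

\section{Exponential Fronts}

In this section we study the claims $Ae^{\tau e\cdot x}$, where $A>0$, $|e|=1$ and $\tau$ is large. The first estimate is uniform over all bounded drifts.

\begin{lem}\label{front}
Let $|b|\le K$, $\tau\ge2$ and $\chi(x)=e^{\tau e\cdot x}$. Then
\begin{equation}\label{form}
u^{b,\chi}(t,x)=\exp\big\{\tau e\cdot x+\tfrac12\tau^2(T-t)+\ell(t,x)\big\},
\end{equation}
where, with $C=C(K,T,d)$,
\[
|\ell|\le KT\tau,\qquad|\nabla\ell|\le C\sqrt\tau\log\tau,\qquad
|\ell(t,x)-\ell(t',x)|\le C\tau^{-1/4}\log\tau\ \text{ if }|t-t'|\le T\tau^{-7/4}.
\]
\end{lem}

\begin{proof}
The first bound follows from $u^{b,\chi}(t,x)=E\chi(x+\int_t^Tb\,ds+W_T-W_t)$. The function $G(t,y)=\exp\ell(t,y+\tau te)$ solves
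\[
\cL G+\tilde b\cdot(\nabla G+\tau Ge)=0,\qquad G(T)=1,
\]
with $|\tilde b|\le K$. This linear equation has a solution that is bounded together with its gradient, and by uniqueness that solution is $G$. So $L=\sup_Q|\nabla\ell|$ is finite, and $\cL G+VG=0$ with $|V|\le M:=1+K(\tau+L)$.

Fix $t<T$. For $0<\delta\le T-t$ let $\ell_\delta=\log P_\delta G(t+\delta)$, and let $L_\delta$ be its Lipschitz constant. The Feynman--Kac formula gives
\begin{equation}\label{fk}
|\ell_\delta-\log G(t)|\le M\delta .
\end{equation}
The function $\ell_\delta(y)+|y|^2/2\delta$ is convex, being the logarithm of a Laplace transform. Let $2\delta\le T-t$, and move from $y$ to $y'$ by a distance $r$ in the direction of $\nabla\ell_\delta(y)$. Then
\[
r|\nabla\ell_\delta(y)|-\frac{r^2}{2\delta}\le\ell_\delta(y')-\ell_\delta(y)\le rL_{2\delta}+6M\delta .
\]
With $r=\delta\sqrt{12M}$ we obtain $L_\delta\le L_{2\delta}+\sqrt{12M}$. Take $\delta=2^{-k}(T-t)$ with the least $k\geq0$ for which $\delta\le(M+L^2)^{-1}$. Since $L_{T-t}=0$, we get $L_\delta\le C\sqrt M\log(\tau+L)$.

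For $s\le\delta$ we have $L^2s\le1$ and $Ms\le1$, so $G(t+s)\le CP_sG(t+s)\le CG(t)$. Hence
\[
|\nabla P_s(VG)(t+s)|\le Ms^{-1}E\big[|W_s|e^{L|W_s|}\big]\,G(t+s)\le CMs^{-1/2}G(t).
\]
Differentiating $G(t)=P_\delta G(t+\delta)+\int_0^\delta P_s(VG)(t+s)\,ds$ now gives $|\nabla G(t)|\le C(L_\delta+\sqrt M)G(t)$. Thus $L\le C\sqrt{\tau+L}\,\log(\tau+L)$, which implies the second bound.

Finally, let $\delta=|t-t'|\le T\tau^{-7/4}$. By (\ref{fk}) and the Lipschitz bound, $|\ell(t,x)-\ell(t',x)|\le M\delta+CL\sqrt\delta+L\tau\delta$. This gives the third bound.
\end{proof}

Let $g$ be any generator and $u^A=u^{g,A\chi}$. For $0\le A<A'$, the function $(u^{A'}-u^A)/(A'-A)$ solves a linear equation, so it has the form (\ref{form}). In particular, as $\tau\to\infty$,
\begin{equation}\label{dir}
\nabla u^{A'}-\nabla u^A=\tau(u^{A'}-u^A)(e+o(1)),
\end{equation}
uniformly in $(t,x)$, $A$ and $A'$. A {\it front at time $t$ with direction $e$} is a sequence
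\[
\chi_n(x)=A_ne^{\tau_ne\cdot x},\qquad\tau_n\to\infty,\qquad\log A_n=-\tfrac12\tau_n^2(T-t)+O(\tau_n).
\]
For such a sequence $\log u^{g,\chi_n}(s,x)=\frac12\tau_n^2(t-s)+O(\tau_n)$. Consequently, for {\it every} generator $g$,
\begin{equation}\label{tail}
g^{[\chi_n]}\to g\qquad\text{pointwise on }(t,T]\times\R^d\times\R^d .
\end{equation}
Before time $t$ the gradient is very large. We show next that the amplitudes can be chosen so that the nonlinearity in the direction $e$ averages out. We use the notions of shift and weak convergence also for functions $F(x,z)$ that satisfy (H1) and do not depend on time.

\begin{lem}\label{equi}
Let $g$ be a generator and $|e|=1$.
\begin{itemize}
\item[(i)] For $t\in(0,T]$ there is a front at time $t$ such that $g^{[\chi_n]}$ converges weakly to a generator which is $e$-affine on $[0,t)\times\R^d$.
\item[(ii)] Let $t\in(0,T)$ and $a\in\R$, and let $F(x,z)$ satisfy (H1). There is a front at time $t$ such that $\zeta_n=\nabla u^{g,\chi_n}(t,\cdot)$ tends to $0$ on $\{e\cdot x<a\}$, and $F^{\zeta_n}$ converges weakly to a function which is $e$-affine on $\{e\cdot x>a\}$.
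\end{itemize}
\end{lem}

\begin{proof}
We choose the amplitude at random. For $p\in Q$ put $\zeta_p(A)=\nabla u^A(p)$, and let $\mu_p$ be the atomless measure on $[0,\infty)$ with $\mu_p([A,A'])=\tau(u^{A'}-u^A)(p)$. We define an interval $J$ and a probability $\mu$ on it.

In case (i), let $J=[A_0,2A_0]$ with $A_0=e^{-\tau^2(T-t)/2}$, let $\mu$ be uniform, and put $F=g$. In case (ii), let $J=\{A:e^{-\tau a}\le u^A(t,0)\le2e^{-\tau a}\}$, and let $\mu$ be proportional to $\mu_{(t,0)}$ on $J$. Amplitudes in $J$ always give a front at time $t$. In case (ii) they give $u^A(t,x)=\exp\{\tau(e\cdot x-a)+o(\tau)\}$, so the gradient tends to $0$ on $\{e\cdot x<a\}$.

Fix $z\in\R^d$ and $s>0$. The function $G(p,\zeta)=F(p,\zeta+z)-F(p,\zeta)$ is bounded and Lipschitz in $\zeta$, and
\[
H(p,\zeta):=G(p,\zeta+se)-G(p,\zeta)=F^\zeta(p,z+se)-F^\zeta(p,z)-F^\zeta(p,se).
\]
Let $p(\sigma)$, $0\le\sigma\le1$, be a segment. In case (i) it lies in $(0,t)\times\R^d$ and runs backward in time with $x$ fixed. In case (ii) it lies in $\{t\}\times\{e\cdot x>a\}$ and runs in the direction $e$. We shall prove that, as $\tau\to\infty$,
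\begin{equation}\label{lln}
\int_0^1H\big(p(\sigma),\zeta_{p(\sigma)}(A)\big)\,d\sigma\to0\qquad\text{in $\mu$-probability.}
\end{equation}
This suffices. By Fubini's theorem the same then holds for integrals over boxes made of such segments. We can thus pick $(\tau_n,A_n)$ for which these integrals tend to $0$ for a countable generating family of boxes and all rational $z,s$. A weak limit $k$ of the corresponding shifts satisfies $k(z+se)=k(z)+k(se)$, and so it is $e$-affine.

Write $\mu_\sigma=\mu_{p(\sigma)}$. Let $N=\lceil\tau^{7/4}\rceil$ in case (i) and $N=\lceil\tau^{3/4}\rceil$ in case (ii). Let $\varrho$ be the length of the segment multiplied by $\tau^2/2$ and by $\tau$, respectively, so that $\varrho/N\to\infty$. Lemma \ref{front} gives, with uniform errors,
\begin{equation}\label{meas}
\mu_{\sigma'}=e^{\varrho(\sigma'-\sigma)+o(1)}\mu_\sigma\ \text{ if }|\sigma'-\sigma|\le\frac1N,\qquad
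\mu_0(J)\to\infty,\qquad\mu\le e^{o(N)}\frac{\mu_0}{\mu_0(J)}\ \text{ on }J.
\end{equation}
(The last exponent is $O(\tau)$ in case (i) and $O(\sqrt\tau\log\tau)$ in case (ii).)

By (\ref{meas}) there are successively finer partitions $\cP_0,\dots,\cP_N$ of $J$ into intervals, such that each atom of $\cP_k$ has $\mu_{k/N}$-mass between $1$ and $2$. For atoms $I_0\supset\dots\supset I_N$ define
\[
\mu^*(I_N)=\frac{\mu_0(I_0)}{\mu_0(J)}\prod_{k=0}^{N-1}\frac{\mu_{k/N}(I_{k+1})}{\mu_{k/N}(I_k)} .
\]
This is a probability on $\cP_N$. By (\ref{meas}) the product telescopes:
\[
\mu^*(I_N)=e^{-\varrho+o(N)}\frac{\mu_1(I_N)}{\mu_0(J)}=e^{o(N)}\frac{\mu_0(I_N)}{\mu_0(J)} .
\]
Hence $\mu\le e^{o(N)}\mu^*$ on $\cP_N$.

Fix $\theta\in(0,1)$ and let $p_k=p((k+\theta)/N)$ for $0\le k<N$. For the measure $\mu_{p_k}$, the masses of the atoms of $\cP_k$ tend to $\infty$, and those of the atoms of $\cP_{k+1}$ tend to $0$, uniformly in $k$. By (\ref{dir}), $H(p_k,\zeta_{p_k}(A))$ is therefore within $o(1)$ of a bounded $\cP_{k+1}$-measurable variable $X_k$.

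Parametrize an atom of $\cP_k$ by its $\mu_{p_k}$-mass $y$. Then (\ref{dir}) reads $\zeta_{p_k}(y)+se=\zeta_{p_k}(y+s)+o(1)$. Up to $o(1)$, the function $H$ is thus the difference between a bounded function of $y$ and its translate by $s$. Its mean over the long atom is $o(1)$. The normalizations of $\mu_{p_k}$ and $\mu_{k/N}$ on the atom differ by a factor $1+o(1)$, so $E_{\mu^*}[X_k\,|\,\cP_k]=o(1)$ uniformly.

By the Azuma--Hoeffding inequality, for each $\eps>0$ there is a $c>0$ such that $\mu^*(|N^{-1}\sum_kX_k|>\eps)\le2e^{-cN}$ for large $\tau$. The $\mu$-probability of this event also tends to $0$. So $N^{-1}\sum_kH(p_k,\zeta_{p_k})\to0$ in $L^1(\mu)$ for each $\theta$, and integration over $\theta$ gives (\ref{lln}).
\end{proof}

\section{Localization of Equivalent Generators}

Throughout this section $g_1\sim g_2$ are arbitrary equivalent generators. We first make both of them linear up to a given time.

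\begin{lem}\label{head}
For $t\in(0,T]$ there are drifts $b_1,b_2$, bounded by $K$, such that
\begin{equation}\label{match}
b_1\oplus_tg_1\sim b_2\oplus_tg_2,
\end{equation}
and $b_i=g_i$ at a.e.\ point before time $t$ where $g_i$ is already linear.
\end{lem}

\begin{proof}
Take the front that Lemma \ref{equi}(i) gives for one of the two generators and one coordinate direction. Shift both generators by this front, and pass to weak limits. The new pair is equivalent, and by (\ref{tail}) it is unchanged after time $t$. Repeat this for both generators and all coordinate directions. A direction that is affine remains so, with the same slope.
\end{proof}

We call $(b_1,b_2)$ a {\it matched pair} if (\ref{match}) holds for all $t\in[0,T]$, that is, if
\begin{equation}\label{match2}
\nu^{b_1}_t(u_1^\f(t))=\nu^{b_2}_t(u_2^\f(t)),\qquad t\in[0,T],\quad\f\in\cD .
\end{equation}
Matched pairs exist. Apply Lemma \ref{head} successively at the times $jT2^{-n}$, $j=1,\dots,2^n$, each time to the pair obtained in the previous step. No step changes the drifts found earlier, so we get one pair of drifts for which (\ref{match}) holds at all these times. A weak limit as $n\to\infty$ satisfies (\ref{match}) at all dyadic times, and then at all times by Lemma \ref{stab}.

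Fix a matched pair and a time $t\in(0,T)$. Functions $F_1(x,z)$, $F_2(x,z)$ satisfying (H1) form a {\it balanced pair} if
\begin{equation}\label{bal}
\nu^{b_1}_t\big(F_1(\nabla u_1^\f(t))\big)=\nu^{b_2}_t\big(F_2(\nabla u_2^\f(t))\big),\qquad\f\in\cX .
\end{equation}
It is enough to check this on a countable $\|\cdot\|_0$-dense subset of $\cD$. The balanced pairs form a linear space that is closed under weak limits. Differentiating (\ref{match2}) with the help of (\ref{ito}), we see that
\begin{equation}\label{start}
\big(g_1(t,\cdot)-b_1(t,\cdot)\cdot z,\ g_2(t,\cdot)-b_2(t,\cdot)\cdot z\big)\quad\text{is balanced for a.e.\ }t.
\end{equation}

\begin{lem}\label{box}
(i) Let $(F_1,F_2)$ be balanced, let $(\chi_n)$ be a front at time $t$, and put $\zeta_i^n=\nabla u_i^{\chi_n}(t)$. Then every weak limit of $(F_1^{\zeta_1^n},F_2^{\zeta_2^n})$ is balanced.

(ii) There is a constant $C=C(K,d)$ with the following property. For every $t$ as in (\ref{start}) and every cube $D\subset\R^d$, there is a balanced pair with Lipschitz constant $C$ such that
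\[
F_2(x,z)={\bf 1}_D(x)\big(g_2(t,x,z)-\beta(x)\cdot z\big),\qquad|\beta|\le C.
\]
\end{lem}

\begin{proof}
(i) Let $\f\in\cD$, and subtract (\ref{bal}) for $\chi_n$ from (\ref{bal}) for $\chi_n+\f$. By (\ref{shift}), (\ref{tail}) and Lemma \ref{stab}, $\nabla u_i^{\chi_n+\f}(t)-\zeta_i^n\to\nabla u_i^\f(t)$ uniformly. We can therefore pass to the limit.

(ii) Let $(F_1,F_2)$ be balanced and let $H$ be a half-space. Choose $d$ half-spaces with linearly independent normals. For each of them in turn, apply (i) with the front that Lemma \ref{equi}(ii) gives for $g_2$ and the current second component. The resulting second component equals $F_2$ outside their union, and it is linear in $z$ on their intersection.

Let the $d$ half-spaces converge to $H$ and take a weak limit. We get a balanced pair $(F_1',F_2')$, with the same Lipschitz constant, such that $F_2'=F_2$ outside $H$, $F_2'$ is linear on $H$, and $F_2'(x,\cdot)=0$ wherever $F_2(x,\cdot)=0$. Thus, if $F_2={\bf 1}_E(g_2-\beta\cdot z)$, then the balanced pair $(F_1-F_1',F_2-F_2')$ has a second component of the form ${\bf 1}_{E\cap H}(g_2-\beta'\cdot z)$. Start from (\ref{start}) and do this for the $2d$ half-spaces that define $D$. Each step at most doubles the Lipschitz constant, which also bounds $\beta$ on $D$.
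\end{proof}

The next result is the central step. A sequence of claims that leaves $g_1$ unchanged after time $t$ must leave $g_2$ unchanged as well.

\begin{prop}\label{transfer}
For every $t\in(0,T]$ and every Borel field $\zeta$ there is a weak limit $k$ of shifts of $g_2$ such that
\[
g_1^\zeta\oplus_tg_1\sim k\oplus_tg_2 .
\]
\end{prop}

\begin{proof}
By Theorem \ref{runge} there are $\f_n\in\cD$ with $\nabla u_1^{\f_n}\to\zeta{\bf 1}_{[0,t)}$ a.e. Then $g_1^{[\f_n]}\wk g_1^\zeta\oplus_tg_1$, and we may assume $g_2^{[\f_n]}\wk k$. So $g_1^\zeta\oplus_tg_1\sim k$. It remains to prove that $u^{k,\psi}=u_2^\psi$ on $[t,T]$ for each $\psi\in\cD$.

Put $w_i^n=u_i^{\f_n+\psi}-u_i^{\f_n}-u_i^\psi$ and
\[
\Delta_i^nF=F(\nabla u_i^{\f_n+\psi})-F(\nabla u_i^{\f_n})-F(\nabla u_i^\psi).
\]
By (\ref{shift}) and Lemma \ref{stab}, $\nabla w_1^n\to0$ on $[t,T]$ and $\nabla w_2^n\to\nabla w$ uniformly, where $w=u^{k,\psi}-u_2^\psi$. Also $\Delta_2^ng_2$ converges weakly$^*$ to $f=k(\nabla u^{k,\psi})-g_2(\nabla u_2^\psi)$, and $\cL w+f=0$. If $F_1$ is as in Lemma \ref{box}(ii), then
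\[
|\Delta_1^nF_1|\le\eps_n:=C_\psi\min\big\{1,\ |\nabla u_1^{\f_n}|+|\nabla w_1^n|\big\},
\]
and $\eps_n\to0$ a.e.\ on $(t,T)\times\R^d$. Applying (\ref{bal}) to $\f_n+\psi$, $\f_n$ and $\psi$, we obtain for a.e.\ $s$ and every cube $D$
\[
\Big|\int_D\Delta_2^ng_2\,d\nu^{b_2}_s\Big|\le C\int_D|\nabla w_2^n|\,d\nu^{b_2}_s+\nu^{b_1}_s(\eps_n).
\]
Integrate over a subinterval of $(t,T)$ and let $n\to\infty$. Since $\nu^{b_2}>0$, Lebesgue's differentiation theorem gives $|f|\le C|\nabla w|$ a.e.\ on $(t,T)\times\R^d$. There $w$ solves a linear equation with a bounded drift and zero terminal value. Hence $w=0$ on $[t,T]$.
\end{proof}

To a generator $g$ we attach two dominating generators,
\[
\bar g(z)=\sup_{\zeta\in\R^d}\big[g(\zeta+z)-g(\zeta)\big],\qquad\hat g(z)=\lim_{n\to\infty}2^n\bar g(2^{-n}z).
\]
As $\bar g$ is subadditive, the sequence increases. Its limit is subadditive and continuous, and $\hat g(2z)=2\hat g(z)$, so $\hat g$ is sublinear. We have $-\hat g(-z)\le g(\zeta+z)-g(\zeta)\le\hat g(z)$. Hence $\hat g$ satisfies (H2) whenever $g$ does.

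\begin{cor}\label{dom}
For every $t\in(0,T]$ we have $\bar g_1\oplus_tg_1\sim\bar g_2\oplus_tg_2$. In particular $\hat g_1\sim\hat g_2$.
\end{cor}

\begin{proof}
Let $\psi\in\cD$, and let $\bar u$ be the corresponding solution for $\bar g_1\oplus_tg_1$. The supremum defining $\bar g_1$ may be taken over a countable set. So there is a Borel field $\zeta$ with $g_1^\zeta(\nabla\bar u)\ge\bar g_1(\nabla\bar u)-\eps$. Let $k\le\bar g_2$ be given by Proposition \ref{transfer}. By comparison,
\[
\Lambda^{\bar g_1\oplus_tg_1}(\psi)-\eps T\le\Lambda^{g_1^\zeta\oplus_tg_1}(\psi)=\Lambda^{k\oplus_tg_2}(\psi)\le\Lambda^{\bar g_2\oplus_tg_2}(\psi).
\]
Let $\eps\to0$, and exchange the two generators. The last claim follows from the case $t=T$ by scaling.
\end{proof}

\section{Identification Theorem for Markovian $\cF$-Expectations}

We treat sublinear generators first.

\begin{prop}\label{sub}
Let $g_1\sim g_2$ be sublinear in $z$, and let $g_1$ satisfy (H2) on $[0,t_0]\times\R^d$, where $0<t_0\le T$. Then there is a Lipschitz path $\gamma$ with $\gamma(0)=0$ such that
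\begin{equation}\label{trans}
u_1^\f(t,x)=u_2^\f(t,x+\gamma(t)),\qquad\f\in\cD,\quad x\in\R^d,
\end{equation}
for all $t\le t_0$. Moreover $g_1=\Gamma_\gamma g_2$ on $[0,t_0]$.
\end{prop}

\begin{proof}
Call a unit vector $e$ {\it regular} if both $g_i(t,x,\cdot)$ are differentiable at $e$ for a.e.\ $(t,x)$, and let $b_i^e$ be their gradients at $e$. By homogeneity and Fubini's theorem, almost every $e$ is regular. Subdifferentials are upper semicontinuous, so for regular $e$ and a.e.\ $(t,x)$,
\begin{equation}\label{sat}
g_i(\zeta+z)-g_i(\zeta)\to b_i^e\cdot z\qquad\text{as }|\zeta|\to\infty,\quad\zeta/|\zeta|\to e .
\end{equation}
Fix a basis $e_1,\dots,e_d$ of regular vectors, and a countable dense set of regular vectors containing it. Write $e=e_d$. Let $\cA$ be the countable family of drifts
\[
b=b_1^{e'}{\bf 1}_E+b_1^e{\bf 1}_{E^c},
\]
where $e'$ belongs to this set and $E\subset(0,T)\times\R^d$ is a closed cube with rational vertices. Note that $b_1^e\in\cA$.

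\medskip
1) {\it Each $b\in\cA$ belongs to a matched pair $(b,b')$.} Suppose that $b\oplus_sg_1\sim b'\oplus_sg_2$, as is the case for $s=0$, and let $t>s$. Apply Proposition \ref{transfer} to this pair with $\zeta=n(e'{\bf 1}_E+e{\bf 1}_{E^c})$, and let $n\to\infty$. By (\ref{sat}) we get $b\oplus_tg_1\sim k\oplus_tg_2$, where $k=b'$ before time $s$. Lemma \ref{head} replaces $k$ by a drift, without changing $b$, and without changing $k$ before time $s$. So $b'$ extends from $[0,s)$ to $[0,t)$. We conclude with dyadic partitions and a weak limit, as after (\ref{match2}).

\medskip
2) {\it Let $0<t\le t_0$. If a continuous function $f$ is integrable for all $\nu^b_t$, $b\in\cA$, and $\nu^b_t(f)$ does not depend on $b$, then $f$ is constant.} Put $b^0=b_1^e$. Take $f_n\in\cD$ with $f_n\to f$ pointwise and $|f_n|\le|f|+1$, and let $v_n(s)=S^{b^0}_{s,t}f_n$. By the Markov property,
\[
\nu^{b^0}_s(|v_n(s)-v_m(s)|)\le\nu^{b^0}_t(|f_n-f_m|).
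\]
So $v_n$ converges in $C((0,t];L^1_{loc})$ to some $v$ with $v(t)=f$. The interior estimates for $\cL v+b^0\cdot\nabla v=0$ bound $v$ and $\nabla v$ on a compact set by the $L^1$ norm of $v$ on a neighborhood \cite{LSU}. Hence $\nabla v_n\to\nabla v$ locally uniformly in $(0,t)\times\R^d$.

If the cube $E$ lies in $(0,t)\times\R^d$, then (\ref{ito}) gives, in the limit,
\[
0=\nu^b_t(f)-\nu^{b^0}_t(f)=\iint_E(b_1^{e'}-b_1^e)\cdot\nabla v\ \nu^b_s(x)\,dx\,ds .
\]
Shrink $E$ to a Lebesgue point. Since the $\nu^b$ are locally equicontinuous and bounded away from $0$, we find $(b_1^{e'}-b_1^e)\cdot\nabla v=0$ a.e. As $g_1(z)=\sup_{e'}b_1^{e'}\cdot z$, it follows that $g_1(\nabla v)+g_1(-\nabla v)=0$. By (H2), $\nabla v=0$. Letting $s\uparrow t$ shows that $f$ is constant.

\medskip
3) {\it For a.e.\ $t\in(0,t_0)$ there is a vector $\gamma(t)$ for which (\ref{trans}) holds.} Take $t$ such that (\ref{start}) holds for all the pairs of step 1, and such that (H2) and (\ref{sat}), for $e_1,\dots,e_d$, hold at a.e.\ $x$. By Lemma \ref{front}, for each $j$ there is a sequence $\tau\to\infty$ along which
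\[
\tau^{-1}\log\frac{u_1^\chi(t,0)}{u_2^\chi(t,0)},\qquad\chi=Ae^{\tau e_j\cdot x},
\]
converges. By homogeneity this quantity does not depend on $A$. Define $\gamma=\gamma(t)$ by requiring the limit to be $e_j\cdot\gamma$. This definition does not involve any matched pair.

Let $H=\{e_j\cdot x>a\}$, and choose $A$ so that $u_2^\chi(t,0)=e^{-\tau a}$. This is a front at time $t$, and
\[
\tau^{-1}\log u_2^\chi(t,x)\to e_j\cdot x-a,\qquad\tau^{-1}\log u_1^\chi(t,x)\to e_j\cdot(x+\gamma)-a .
\]
Put $H_2=H$ and $H_1=H-\gamma$. By (\ref{dir}), $\nabla u_i^\chi(t)$ tends to infinity in the direction $e_j$ on $H_i$, and to $0$ a.e.\ outside $H_i$.

Suppose that the functions $F_i={\bf 1}_{E_i}(g_i-\beta_i\cdot z)$ form a balanced pair. Subtract from it the limit pair of Lemma \ref{box}(i). By (\ref{sat}), the functions ${\bf 1}_{E_i\cap H_i}(g_i-b_i^{e_j}\cdot z)$ form a balanced pair as well. Start from (\ref{start}) and do this for $j=1,\dots,d$. With $q_i=g_i-b_i^e\cdot z$, the pair $({\bf 1}_{O-\gamma}\,q_1,{\bf 1}_O\,q_2)$ is then balanced for every orthant $O=\bigcap_j\{e_j\cdot x>a_j\}$. Orthants determine finite measures, so for all $b\in\cA$ and $\f\in\cD$,
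\[
q_1\big(t,x,\nabla u_1^\f(t,x)\big)\,\nu^b_t(x)=q_2\big(t,x+\gamma,\nabla u_2^\f(t,x+\gamma)\big)\,\nu^{b'}_t(x+\gamma)\qquad\text{for a.e.\ }x.
\]

By Theorem \ref{runge}(ii) and (H2), there is a countable set of $\f$ such that, for a.e.\ $x$, the left side is nonzero for one of them. The continuous function
\[
r(x)=\nu^{b'}_t(x+\gamma)/\nu^b_t(x)
\]
therefore does not depend on $b$. Since $\nu^b_t(r)=1$ for all $b\in\cA$, step 2 gives $r=1$. Now (\ref{match2}) says that $f=u_1^\f(t)-u_2^\f(t,\cdot+\gamma)$ has $\nu^b_t(f)=0$ for all $b\in\cA$. By step 2 again, $f=0$.

\medskip
4) {\it Conclusion.} Let $s<t$ be two times as in step 3. The identity
\[
S^{g_1}_{s,t}\big[f(\cdot+\gamma(t))\big](x)=S^{g_2}_{s,t}f(x+\gamma(s))
\]
holds for $f=u_2^\f(t)$. By Theorem \ref{runge}(ii) it holds for all $f\in C^1_0$, and then for all $f\in\cX$. If $f$ is affine with $|\nabla f|=1$, then $|S^{g_i}_{s,t}f-f|\le K(t-s)$. Hence $|\gamma(t)-\gamma(s)|\le2K(t-s)$. So $\gamma$ extends to a Lipschitz path on $[0,t_0]$, and (\ref{trans}) extends by continuity.

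At time $0$ we get $u_2^\f(0,\gamma(0))=u_1^\f(0,0)=u_2^\f(0,0)$ for all $\f$. Theorem \ref{runge}(ii) forces $\gamma(0)=0$. Finally, (\ref{trans}) gives $g_1(\nabla u_1^\f)=\Gamma_\gamma g_2(\nabla u_1^\f)$ a.e.\ on $[0,t_0]\times\R^d$, and Theorem \ref{runge}(i) gives $g_1=\Gamma_\gamma g_2$ there.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $g_1$ and $g_2$ satisfy (H1), and let $g_1$ satisfy (H2). Then
\[
\cE^{g_1}[\f(B_T)]=\cE^{g_2}[\f(B_T)]\qquad\text{for all }\f\in C_c^\infty(\R^d)
\]
if and only if there is a Lipschitz path $\gamma:[0,T]\to\R^d$ with $\gamma(0)=\gamma(T)=0$ such that (\ref{intro}) holds for a.e.\ $(t,x)$ and all $z$. The path $\gamma$ is unique.
\end{thm}

\begin{proof}
Sufficiency was noted in Section 2, and uniqueness follows from (\ref{free}). Assume $g_1\sim g_2$. By Corollary \ref{dom}, $\hat g_1\sim\hat g_2$. Proposition \ref{sub} with $t_0=T$ gives $\hat g_1=\Gamma_\gamma\hat g_2$ with $\gamma(0)=0$, and (\ref{trans}) at $t=T$ shows that $\gamma(T)=0$. Replacing $g_2$ by the equivalent generator $\Gamma_\gamma g_2$, we may assume that $\hat g_1=\hat g_2=:h$. We have to prove that $g_1=g_2$.

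The map $\f\mapsto(u_1^\f,u_2^\f)$ is Lipschitz from $C^1_0$ into $L^2(Q,e^{-|x|}dt\,dx;\R^2)$. A Lipschitz map from a separable Banach space into a Hilbert space is G\^ateaux differentiable outside a set that is null for all nondegenerate Gaussian measures, centered or not \cite{Phe}. Let $\f$ be a point of differentiability, and put
\[
g_i^n(z)=2^ng_i^{[\f]}(2^{-n}z).
\]
Then $g_1^n\sim g_2^n$, and along a subsequence $g_i^n\wk k_i$. By (\ref{shift}) and Lemma \ref{stab}, $u^{k_i,\psi}$ is the derivative of $u_i^\f$ in the direction $\psi\in\cD$. It is thus linear in $\psi$. Consequently
\[
k_i(\alpha\nabla v+\nabla v')=\alpha k_i(\nabla v)+k_i(\nabla v')\quad\text{a.e.}
\]
for all $\alpha\in\R$ and all solutions $v=u^{k_i,\psi}$, $v'=u^{k_i,\psi'}$. By Theorem \ref{runge}(i), $k_i$ is a drift.

We have $\overline{g_i^n}(z)=2^n\bar g_i(2^{-n}z)\to h(z)$. Applying Corollary \ref{dom} to $(g_1^n,g_2^n)$ and passing to the limit, we get
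\[
h\oplus_tk_1\sim h\oplus_tk_2,\qquad t\in(0,T].
\]
These generators are sublinear, so Proposition \ref{sub} applies with $t_0=t$. The path it provides leaves $h$ invariant on $[0,t]$, and it vanishes by (\ref{free}). Then (\ref{trans}) at time $t$ reads $u^{k_1,\psi}(t)=u^{k_2,\psi}(t)$.

As $t$ is arbitrary, the Lipschitz map $D(\f)=u_1^\f-u_2^\f$ has derivative $0$ outside a Gaussian null set. Let $G$ be a nondegenerate Gaussian element of $C_0^1$, and let $\f\in\cD$. By Fubini's theorem, almost surely $s\mapsto D(G+s\f)$ has derivative $0$ for a.e.\ $s$. So $D(G+\f)=D(G)$ a.s. Since $0$ lies in the support of $G$, we obtain $D(\f)=D(0)=0$. Thus $g_1(\nabla u_1^\f)=g_2(\nabla u_1^\f)$ a.e.\ for every $\f\in\cD$, and $g_1=g_2$ by Theorem \ref{runge}(i).
\end{proof}

The theorem also applies to a class of quadratic $\cF$-expectations, which contains the generator $\mu(1+|z|)|z|$ of \cite{HMPY}. By Example \ref{lin}, the purely entropic case has to be excluded.

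\begin{cor}\label{quad}
Let $g_i=h_i(t,x,z)+\theta_i|z|^2$, where $\theta_i\in\R$, and $h_i$ satisfies (H1) and is positively homogeneous in $z$. Let $h_1$ satisfy (H2). If $\cE^{g_1}[\f(B_T)]=\cE^{g_2}[\f(B_T)]$ for all $\f\in\cD$, then $\theta_1=\theta_2$ and $h_1=\Gamma_\gamma h_2$, with $\gamma$ as in Theorem \ref{main}.
\end{cor}

\begin{proof}
Let $U_\theta(y)=(e^{2\theta y}-1)/2\theta$ and $U_0(y)=y$. By It\^o's formula and homogeneity, $U_{\theta_i}$ maps the bounded solution for $g_i$ to a solution for $h_i$. Therefore
\[
\cE^{g_i}[\f(B_T)]=U_{\theta_i}^{-1}\big(\Lambda^{h_i}(U_{\theta_i}\circ\f)\big).
\]
Replace $\f$ by $\eps\f$, divide by $\eps$, and let $\eps\downarrow0$. This gives $h_1\sim h_2$, and Theorem \ref{main} applies.

Now let $\f$ increase to the indicator of a ball, and let $\pi\in(0,1)$ be the common $h_i$-expectation of that indicator. The value above tends to $U_{\theta_i}^{-1}(\pi U_{\theta_i}(1))$. This is the exponential certainty equivalent of a Bernoulli variable, which is strictly increasing in $\theta_i$. Hence $\theta_1=\theta_2$.
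\end{proof}

\begin{rem}\label{cons}
(i) If both generators are even in $z$, then (\ref{intro}) forces $\dot\gamma=0$. If the prices agree for all maturities up to $T$, then the uniqueness of $\gamma$ forces $\gamma=0$. In either case $g_1=g_2$, so $\cE^{g_1}[\xi|\cF_t]=\cE^{g_2}[\xi|\cF_t]$ for all $t$ and all $\xi\in L^2(\cF_T)$.

(ii) Let $g$ satisfy (H1) and (H2), and let $(\f_j)$ be uniformly dense in $\cD$. Let $g_n$ be any generators with a common constant $K$ that reproduce the prices of $\f_1,\dots,\f_n$ within $1/n$. Every weak limit of $(g_n)$ is equivalent to $g$. Since Theorem \ref{main} assumes nothing about the second generator beyond (H1), each such limit has the form $\Gamma_\gamma g$. If $g$ and the $g_n$ are even in $z$, then $g_n\wk g$. By Lemma \ref{stab} the fitted prices $S^{g_n}_{s,t}\f$, and their gradients, then converge to the true ones for all $s<t\le T$ and $\f\in\cD$.
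\end{rem}

\end{document}
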